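# A Quantitative Doignon-Bell-Scarf Theorem in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c(n,k)$ be the least number such that every system of linear inequalities in $\mathbb R^n$ with exactly $k$ integer solutions has a subsystem of at most $c(n,k)$ inequalities with the same integer solutions. We prove that $c(n,k)\le 2^{n+1}+n^{C}2^{2n/3}k^{(n-1)/(n+1)}$ for an absolute constant $C$. This answers a question of Averkov, González Merino, Paschke, Schymura and Weltge. For $k\ge n^{Cn}$ we prove $c(n,k)\le n^Ck^{(n-1)/(n+1)}$, where the best coefficient known was $(3n)^{5n}$, and we show that the coefficient must grow at least linearly in $n$. We also find the exact value $c(n,k)=2^{n+1}+\binom k3-k$ for $2\le k\le n+1$.

## 1 Introduction

Helly-type theorems assert that a property of a large family is already decided by its small subfamilies. For the integer lattice, the basic result of this kind is due to Doignon [12] and, independently, to Bell [9] and Scarf [16].

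**Theorem.** *A finite system of linear inequalities in $\mathbb R^n$ without integer solutions has a subsystem of at most $2^n$ inequalities without integer solutions.*

Aliev, Bassett, De Loera and Louveaux [1] extended this to systems with exactly $k$ integer solutions. Let $c(n,k)$ be the least number such that every such system has a subsystem of at most $c(n,k)$ inequalities with the same integer solutions. Their main theorem is the bound $c(n,k)\le\lceil 2(k+1)/3\rceil(2^n-2)+2$. Throughout we write
$$\alpha=\frac{n-1}{n+1}.$$

To our knowledge, the best later bounds are as follows. Chestnut, Hildebrand and Zenklusen [10] proved $c(n,k)\le 2^nk\,e^{-\Omega(\log^{1/7}k)}$, and showed that $c(n,k)-2^{n+1}$ is bounded for each fixed $k\geq1$. Averkov, González Merino, Paschke, Schymura and Weltge [5] proved
$$c(n,k)\le\Big\lfloor\frac{k+1}2\Big\rfloor(2^n-2)+2^n,\qquad \Big\lfloor\Big(\frac k{2n}\Big)^{\frac1{n+1}}\Big\rfloor^{n-1}\le c(n,k)\le(3n)^{5n}k^\alpha .$$
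Thus the order is $2^n$ for fixed $k$, and $k^\alpha$ for fixed $n$. The second open question in [5] asks whether $c(n,k)=O(2^nk^\alpha)$ with an absolute constant. Our main result shows that this holds, with room to spare.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n\ge2$ and $k\ge1$:*

*(a) $c(n,k)\le 2^{n+1}-k+\min\big\{\binom k3,\ 2^{2n/3}(k-1)\big\}$;*

*(b) $c(n,k)\le n^Ck^\alpha$ whenever $k\ge n^{Cn}$;*

*(c) $c(n,k)\le 2^{n+1}+n^C\,2^{2n/3}\,k^\alpha$.*

*In particular, $c(n,k)=O(2^nk^\alpha)$ with an absolute constant.*

The proof is in Section 2. Part (a) is a variant of the parity argument of [9, 10, 12] that counts triples. Most of the work goes into part (b). We have not tried to optimize $C$.

In Section 3 we prove the following lower bounds.

**Theorem 2.** *(a) If $2\le k\le n+1$, then $c(n,k)=2^{n+1}+\binom k3-k$.*

*(b) If $n\ge1000$ and $k\ge1$, then*
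$$c(n,k)\ \ge\ \frac k{12}\Big(\exp\Big(\frac n6\,k^{-2/(n+1)}\Big)-1\Big)\ \ge\ \frac n{72}\,k^\alpha .$$

For general $n$, exact values were previously known only for $k\le4$ [1, 5, 10]. Part (b) shows that the coefficient in Theorem 1(b) cannot be $o(n)$. Taking $k=\lceil n^{\beta n}\rceil$ with $0<\beta<1/2$ shows that a polynomial coefficient needs a threshold of the form $n^{\Omega(n)}$. Taking $k=2^{n+1}$ shows that the factor $2^{2n/3}$ in Theorem 1(c) cannot be made subexponential. Section 4 gives some consequences and a further bound for intermediate $k$.

These results belong to the study of lattice polytopes. Andrews [2] proved that a full-dimensional lattice polytope of volume $V$ has $O_n(V^\alpha)$ vertices; see [7, 11] for other proofs. The bound $(3n)^{5n}k^\alpha$ of [5] rests on his theorem. We prove a version with the number of lattice points in place of the volume, and with a constant that is polynomial in the dimension (Theorem 3).

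## 2 An Improvement of the Quantitative Doignon-Bell-Scarf Theorem

In this section we prove Theorem 1. We use the following description of $c(n,k)$, which is [5, Theorem 2] for the set $\mathbb Z^n$:
$$c(n,k)+k=\max\big\{|P\cap\mathbb Z^n| : P\text{ a lattice polytope with at most $k$ non-vertex lattice points}\big\}.\tag{1}$$
Lattice polytopes need not be full-dimensional. The extra condition $|P\cap \mathbb Z^n|\ge k$ in [5] does not affect the maximum, as a segment shows.

*Proof of Theorem 1.* Let $P$ attain the maximum in (1). Let $s_1,\dots,s_{2^n}$ be the numbers of its lattice points in the residue classes modulo $2$.

Three distinct points in one class have three distinct pairwise midpoints $p,q,r$, and these are non-vertex lattice points of $P$. The midpoints determine the triple, which is $\{p+q-r,\ p-q+r,\ -p+q+r\}$. Hence
$$\sum_i\binom{s_i}3\le\binom k3 .$$
Put $t_i=\max\{s_i-2,0\}$, so that $c(n,k)+k\le2^{n+1}+\sum t_i$. From $t_i\le\binom{s_i}3$ we get $\sum t_i\le\binom k3$. From $t_i^3\le6\binom{s_i}3$ we get $\sum t_i^3\le(k-1)^3$, and Hölder's inequality gives $\sum t_i\le2^{2n/3}(k-1)$. This proves (a).

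The other two parts follow from the next theorem.

**Theorem 3.** *There is an absolute constant $C_0$ such that, for $n\ge2$, a lattice polytope in $\mathbb R^n$ with $N$ lattice points has at most $n^{C_0}N^\alpha$ vertices.*

Indeed, write $c=c(n,k)$ and $C=C_0+1$. Since $P$ has at least $c$ vertices,
$$c\le n^{C_0}(c+k)^\alpha\le n^{C_0}k^{-2/(n+1)}(c+k).$$
If $k^{2/(n+1)}\ge n^C$, this gives $c\le k$ and then $c\le n^Ck^\alpha$. This case includes all $k\ge n^{Cn}$, so (b) holds. Otherwise $k\le n^Ck^\alpha$, and (c) follows from (a). $\square$

It remains to prove Theorem 3. Let $B$ be the Euclidean unit ball and $\kappa_n$ its volume, so that $n^{-n}\le\kappa_n\le2^n$. For a convex body $K$ with $0$ in its interior, $g_K$, $h_K$ and $K^\circ$ denote its gauge, support function and polar. All constants in $O(\cdot)$ are absolute and independent of $C_0$. Besides John's ellipsoid theorem, we need two facts about a full-rank lattice $\Lambda$ with dual $\Lambda^*$.

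**(F)** Let $Z$ be a convex body with $\Lambda+Z=\mathbb R^n$. For every bounded convex set $K$ and every translate $\Gamma$ of $\Lambda$,
$$|K\cap\Gamma|\det\Lambda\le\operatorname{vol}(K+Z),\qquad \operatorname{vol}K\le|(K+Z)\cap\Gamma|\det\Lambda .$$
To see this, choose a fundamental domain $F\subseteq Z$ and use the tilings $\Gamma+F$ and $\Gamma-F$.

**(T)** (Banaszczyk [6].) If $\|a\|\ge\lambda$ for all $a\in\Lambda^*\setminus\{0\}$, then $\Lambda+\frac n{2\lambda}B=\mathbb R^n$. By John's theorem it follows that $\Lambda+\frac{n^{3/2}}{2\lambda}M=\mathbb R^n$ whenever $M=-M$ is a convex body with $h_M(a)\ge\lambda$ for all such $a$.

*Proof of Theorem 3.* Let $C_0$ be large, and suppose that $n\ge2$ is the least dimension with a counterexample. Fix one. Among the lattice polytopes in $\mathbb R^n$ with no more lattice points than it, choose $P$ to maximize $\gamma=m/N^\alpha$, where $m$ and $N$ count vertices and lattice points. Applying maximality to $\operatorname{conv}(R\cap\mathbb Z^n)$ shows:
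$$\text{every convex set }R\subseteq P\text{ contains at most }\gamma|R\cap\mathbb Z^n|^\alpha\text{ vertices of }P.\tag{2}$$
Put $L=N^{1/(n+1)}$. Since $m\le N$, we have $L^2\ge\gamma>n^{C_0}$.

We first show that $P$ is wide. Suppose that its lattice points lie on $\ell$ parallel lattice hyperplanes, which contain $N_1,\dots,N_\ell\geq1$ of them. The $i$-th hyperplane contains at most $\gamma N_i^{(n-2)/n}$ vertices. This follows from the minimality of $n$, or from $\gamma\ge2$ when $n=2$. Hölder's inequality gives $\gamma N^\alpha\le\gamma\ell^{2/n}N^{(n-2)/n}$, that is, $\ell\ge L$. So $P$ is full-dimensional and has lattice width at least $L-1\ge L/2$.

By John's theorem, after an affine map we have $B\subseteq P\subseteq nB$. The image of $\mathbb Z^n$ is a translate $\Gamma$ of a lattice $\Lambda$. Put $\rho=1/\det\Lambda=\det\Lambda^*$. Then
$$\|a\|\ge\frac L{4n}\quad(a\in\Lambda^*\setminus\{0\}),\qquad\quad \frac N2\le\rho\operatorname{vol}P\le2N .\tag{3}$$
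The first estimate comes from the width. By (T), it allows us to apply (F) with $Z=(2n^2/L)P$, which gives the second because $C_0$ is large. In particular, $\rho\ge n^{-O(n)}L^{n+1}$.

For a convex body $K$ with $0$ in its interior, $\varepsilon>0$ and $x\in\operatorname{int}(1+\varepsilon)K$, define
$$M_\varepsilon(K,x)=\{z:x\pm z\in(1+\varepsilon)K\},\qquad D_\varepsilon(K,x)=((1+\varepsilon)K-x)^\circ\subseteq M_\varepsilon(K,x)^\circ .$$
The first set is a Macbeath region [14], translated to the origin. Bárány and Larman [7] used such regions to study integer hulls. Let $w=2n^4$ and
$$G_\varepsilon=\{x\in P: h_{M_\varepsilon(P,x)}(a)\ge w\ \text{ for all }a\in\Lambda^*\setminus\{0\}\}.$$
The set of pairs $(x,z)$ with $z\in M_\varepsilon(P,x)$ is convex. Hence $h_{M_\varepsilon(P,x)}(a)$ is concave in $x$, and $G_\varepsilon$ is convex. The sets $G_\varepsilon$ increase with $\varepsilon$. Since $M_\varepsilon(P,x)\supseteq\varepsilon B$ for $x\in P$, (3) gives $G_\varepsilon=P$ for $\varepsilon\ge4nw/L$.

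The plan is as follows. Lattice points in $G_\varepsilon$ can be counted by volume, up to an absolute constant. Vertices outside $G_\varepsilon$ either lie in a region of unusually small volume or can be cut off by unusually few half-spaces, and in both cases (2) shows that they are rare. The number of half-spaces enters with the exponent $2/(n+1)$, so losing $n^{O(n)}$ there costs only $n^{O(1)}$. Four lemmas carry this out.

**Lemma 1.** *For every $\varepsilon>0$ and every convex set $K$,*
$$|(G_\varepsilon\setminus K)\cap\Gamma|\le26\,\rho\operatorname{vol}\big((1+\varepsilon)P\setminus K\big).$$

*Proof.* Write $M(x)=M_\varepsilon(P,x)$, $\eta=1/(2n)$ and $Y=(G_\varepsilon\setminus K)\cap\Gamma$. We use a standard property of Macbeath regions: if $p=x+\eta z$ with $z\in M(x)$, then
$$(1-\eta)M(x)\subseteq M(p)\subseteq(1+\eta)M(x).\tag{4}$$
The first inclusion holds because $p+(1-\eta)M(x)\subseteq x+M(x)$. For the second, note that for $z'\in M(p)$,
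$$x\pm\tfrac{1}{1+\eta}z'=\tfrac1{1+\eta}(p\pm z')+\tfrac\eta{1+\eta}(x-z)\in(1+\varepsilon)P .$$

Let $Y_p=\{x\in Y:p\in x+\eta M(x)\}$, and suppose that it is nonempty. By (4), $h_{M(p)}\ge n^4$ on $\Lambda^*\setminus\{0\}$, so (T) gives $\Lambda+\frac\eta nM(p)=\mathbb R^n$. Also by (4), $Y_p\subseteq p+(1+\frac1n)\eta M(p)$. Thus (F) gives $|Y_p|\le e^2\rho\operatorname{vol}(\eta M(p))$. Since $\operatorname{vol}M(p)\le e^{1/2}\operatorname{vol}M(x)$ for $x\in Y_p$, we obtain
$$\sum_{x\in Y_p}\frac1{\operatorname{vol}(\eta M(x))}\le e^{5/2}\rho\le13\rho .$$
Integrate this over $p\in(1+\varepsilon)P\setminus K$. If $x\notin K$, then $x+z$ and $x-z$ cannot both lie in $K$. So each $x\in Y$ contributes at least $1/2$ to the integral. $\square$

The next lemma compares a primal and a polar region through their volume product. This idea is taken from the work of Arya, Arya, da Fonseca and Mount on polytope approximation [3, 4]. The last assertion is a form of Dudley's bound [13].

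**Lemma 2.** *Let $K$ be a convex body with $\frac12B\subseteq K\subseteq2nB$, and let $0<\varepsilon\le1/(20n)$. Let $X\subseteq\partial K$ be finite, and put $\Omega=\bigcup_{x\in X}D_\varepsilon(K,x)$. Then at least half of $X$ can be covered by at most $n^{O(n)}(\varepsilon\operatorname{vol}\Omega)^{1/2}$ half-spaces disjoint from $(1-3\varepsilon)K$. This number is at most $n^{O(n)}\varepsilon^{-(n-1)/2}$.*

*Proof.* Assume $X\neq\emptyset$, and write $g=g_K$ and $h=h_K$. For $y\ne0$, the half-space
$$H(y)=\{p:y\cdot p\ge(1-2\varepsilon)h(y)\}$$
misses $(1-3\varepsilon)K$. The shell $\Sigma=\{1-\varepsilon\le g\le1+\varepsilon\}$ has volume at most $n^{O(n)}\varepsilon$. Fix $x\in X$, and write $M=M_\varepsilon(K,x)$ and $D=D_\varepsilon(K,x)$.

By John's theorem, $b+E\subseteq D\subseteq b+nE$ for a point $b$ and an ellipsoid $E=-E$. Since $0\in D$, we have $D\subseteq2nE$, and hence $\frac1{2n}E^\circ\subseteq M$. Therefore
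$$\operatorname{vol}M\cdot\operatorname{vol}D\ge(2n)^{-n}\kappa_n^2 .$$

Next, $y\in D$ means that $\varepsilon h(y)+(h(y)-y\cdot x)\le1$. Choose $u$ with $h(u)=u\cdot x=1$, so that $u/\varepsilon\in D$. Let $y=\frac12(u/\varepsilon+y')$ with $y'\in D$. Then $y\in D$ and $h(y)-y\cdot x\le\frac12$. Since $y'\cdot x\ge-1$, we also have $h(y)\ge y\cdot x\ge\frac{1-\varepsilon}{2\varepsilon}$. Hence $x\in H(y)$.

Now let $p\in x+\frac12M$. Both $g(p)$ and $g(2x-p)$ are at most $1+\varepsilon/2$, and their sum is at least $2$. So $g(p)\ge1-\varepsilon/2$ and $p\in\Sigma$. For almost every $p$ the gradient $y=\nabla g(p)$ exists, and then $h(y)=1$ and $y\cdot p=g(p)$. Thus
$$y\cdot x=2\,y\cdot p-y\cdot(2p-x)\ge(2-\varepsilon)-(1+\varepsilon)=1-2\varepsilon,$$
and again $x\in H(y)$.

Choose $y$ at random as follows. With probability $\frac12$ it is uniform in $\Omega$, and otherwise $y=\nabla g(p)$ with $p$ uniform in $\Sigma$. By the last three paragraphs and the AM-GM inequality,
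$$\Pr[x\in H(y)]\ge2^{-n-1}\Big(\frac{\operatorname{vol}D}{\operatorname{vol}\Omega}+\frac{\operatorname{vol}M}{\operatorname{vol}\Sigma}\Big)\ge\theta,$$
where $\theta=n^{-O(n)}(\varepsilon\operatorname{vol}\Omega)^{-1/2}$ does not depend on $x$. In particular $\theta\le1$. Taking $\lceil1/\theta\rceil\le2/\theta$ independent samples covers each point of $X$ with probability at least $1-1/e>\frac12$, so some outcome covers half of $X$.

Finally, $D\subseteq(\varepsilon K)^\circ\subseteq(2/\varepsilon)B$, which gives the last assertion. $\square$

From now on $g=g_P$. This function is $1$-Lipschitz because $B\subseteq P$.

**Lemma 3.** *For $0<\sigma\le\frac12$, the convex body*
$$P_\sigma=\{x:g(x+\sigma e_i)+g(x-\sigma e_i)\le2\ \text{ for }i=1,\dots,n\}$$
*satisfies $\frac12B\subseteq P_\sigma\subseteq P$ and $\operatorname{vol}(P\setminus P_\sigma)\le n^3\sigma^2\operatorname{vol}P$.*

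*Proof.* The inclusions follow from $g\le\|\cdot\|$ and from convexity. Fix $i$ and put $\phi_\tau(x)=\frac12(g(x+\tau e_i)+g(x-\tau e_i))$. This is nondecreasing in $\tau\ge0$, and $\phi_0=g$. Let $U=\{g\le1<\phi_\sigma\}$. For $x\in U$ and $0<r\le1$ we have $g(rx)\le r<r\phi_{\sigma/r}(x)=\phi_\sigma(rx)$. Hence
$$\frac{\operatorname{vol}U}{n+1}\le\int_0^1\operatorname{vol}\{g\le r<\phi_\sigma\}\,dr\le\int_P(\phi_\sigma-g).$$
On a line parallel to $e_i$, the function $g$ is an affine function plus $\sum_j b_j|s-s_j|$, where $b_j\ge0$ and $\sum b_j\le1$. So the integral of $\phi_\sigma-g$ over that line is $\sigma^2\sum b_j\le\sigma^2$.

The projection of $P$ along $e_i$ has area at most half the surface area of $P$. Since $B\subseteq P$, this is at most $\frac n2\operatorname{vol}P$. Therefore $\operatorname{vol}U\le n^2\sigma^2\operatorname{vol}P$, and we sum over $i$. $\square$

**Lemma 4.** *Let $0<t\le L^2$ and $0<r\le L$. For a unit vector $u$, call $\{y\in tB:\operatorname{dist}(y,\mathbb Ru)\le r\}$ a tube. The union of all tubes that contain a nonzero point of $\Lambda^*$ has volume at most $n^{O(n)}t^n(r/L)^{n/2}$.*

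*Proof.* For $s=t,t/2,t/4,\dots$ let $A_s=\{a\in\Lambda^*:s/2<\|a\|\le s\}$. By (3), only $s\ge L/(4n)$ matters. If the tube of $u$ contains $a\in A_s$, then $\operatorname{dist}(u,\mathbb Ra)\le2r/s$. The tube then lies in
$$Z_a=\{y\in tB:\operatorname{dist}(y,\mathbb Ra)\le3tr/s\},\qquad\text{and}\quad\operatorname{vol}Z_a\le2^{O(n)}t^n(r/s)^{n-1}.$$
Let $V_s$ be the volume of $\bigcup_{a\in A_s}Z_a$.

If $A_s$ spans $\mathbb R^n$, then $\Lambda^*+nsB=\mathbb R^n$. So (F) and the lower bound on $\rho$ give $|A_s|\le n^{O(n)}s^n/L^{n+1}$, and
$$V_s\le n^{O(n)}t^n(r/L)^{n-1}\,s/L^2\le n^{O(n)}t^n(r/L)^{n/2}\,s/L^2 .$$

Otherwise $A_s$ lies in a hyperplane through the origin. Packing balls of radius $L/(8n)$ in that hyperplane gives $|A_s|\le(12ns/L)^{n-1}$, so $V_s\le n^{O(n)}t^n(r/L)^{n-1}$. Every $Z_a$ also lies within $3tr/s$ of the hyperplane, so $V_s\le2^{O(n)}t^nr/s$. The geometric mean of these two bounds gives
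$$V_s\le n^{O(n)}t^n(r/L)^{n/2}(L/s)^{1/2}.$$

Over the relevant values of $s$ we have $\sum s/L^2\le2$ and $\sum(L/s)^{1/2}=O(\sqrt n)$. The lemma follows. $\square$

We return to the proof of Theorem 3. Put $\varepsilon_0=\sqrt\gamma/L^2\le1/L$. By Lemma 1 with $K=\operatorname{int}P$, and by (3), the number of vertices in $G_{\varepsilon_0}$ is
$$O(n\varepsilon_0N)=O(n)\,\gamma^{-1/2}m.\tag{5}$$
Every other vertex lies in $G_{2\varepsilon}\setminus G_\varepsilon$ for some $\varepsilon=2^j\varepsilon_0<4nw/L$ with $j\ge0$. Fix such an $\varepsilon$. Since $C_0$ is large, $\varepsilon\le1/(20n)$.

Suppose that $W\subseteq G_{2\varepsilon}$ is a set of vertices, and that at least half of it is covered by half-spaces $H_1,\dots,H_J$ that miss a convex set $K$. The sets $(G_{2\varepsilon}\cap H_i)\setminus(H_1\cup\dots\cup H_{i-1})$ are disjoint convex subsets of $G_{2\varepsilon}\setminus K$. Apply (2) to each of them, followed by Hölder's inequality and Lemma 1. This gives
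$$|W|\le2\gamma\,J^{2/(n+1)}\Big(26\rho\operatorname{vol}\big((1+2\varepsilon)P\setminus K\big)\Big)^\alpha.\tag{6}$$

Let $q=(\varepsilon L^2)^{1/3}\ge\gamma^{1/6}$ and $\sigma=q/L$, so that $\sigma^2=\varepsilon/q\le\frac14$. Put $Q=(1+6\varepsilon)P_\sigma$. Split the vertices in $G_{2\varepsilon}\setminus G_\varepsilon$ into the set $W_1$ of those outside $Q$ and the set $W_2$ of those in $Q$.

*The set $W_1$.* Project $W_1$ radially onto $\partial Q$. This is injective because $W_1\subseteq\partial P$. By Lemma 2, half of the images are covered by $J\le n^{O(n)}\varepsilon^{-(n-1)/2}$ half-spaces that miss $(1-3\varepsilon)Q\supseteq(1+2\varepsilon)P_\sigma$. These half-spaces miss the origin, so they also contain the corresponding vertices. Now (6) with $K=(1+2\varepsilon)P_\sigma$, Lemma 3 and (3) give
$$|W_1|\le n^{O(1)}\gamma\,\varepsilon^{-\alpha}(\sigma^2N)^\alpha=n^{O(1)}q^{-\alpha}m\le n^{O(1)}q^{-1/3}m .$$

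*The set $W_2$.* Let $v\in W_2$, and choose $u$ with $h_P(u)=u\cdot v=1$. The function $\psi(z)=g(v+z)-u\cdot(v+z)$ is convex and nonnegative, and $\psi(0)=0$. With $\sigma'=(1+6\varepsilon)\sigma$, the condition $v\in Q$ reads
$$\psi(\sigma'e_i)+\psi(-\sigma'e_i)\le12\varepsilon\qquad(i=1,\dots,n).$$
By convexity, $\psi(z)\le\varepsilon$ whenever $\|z\|\le\sigma/(12\sqrt n)$. So $M_\varepsilon(P,v)$ contains all such $z$ that are orthogonal to $u$. It also contains $\varepsilon B$. Consequently $wM_\varepsilon(P,v)^\circ$ lies in the tube around $\mathbb Ru$ with parameters
$$t=\frac w\varepsilon\le\frac{w}{\sqrt\gamma}L^2\le L^2,\qquad r=\frac{12\sqrt n\,w}\sigma=\frac{12\sqrt n\,w}{q}L\le L,$$
where we again used that $C_0$ is large.

This tube contains $D_\varepsilon(P,v)$. Since $v\notin G_\varepsilon$, it also contains a nonzero point of $\Lambda^*$. By Lemma 4, the union of the sets $D_\varepsilon(P,v)$ over $v\in W_2$ has volume at most $n^{O(n)}\varepsilon^{-n}q^{-n/2}$. By Lemma 2, half of $W_2$ is therefore covered by $J\le n^{O(n)}\varepsilon^{-(n-1)/2}q^{-n/4}$ half-spaces that miss $K=(1-3\varepsilon)P$. Then (6) gives
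$$|W_2|\le n^{O(1)}\gamma\,\varepsilon^{-\alpha}q^{-n/(2n+2)}(\varepsilon N)^\alpha\le n^{O(1)}q^{-1/3}m .$$

Finally, $q^{-1/3}=2^{-j/9}\gamma^{-1/18}$. Summing over $j$ and adding (5), we find
$$m\le n^{O(1)}\gamma^{-1/18}m .$$
Since $\gamma>n^{C_0}$, this is a contradiction once $C_0$ is large enough. Theorem 3 is proved, and with it Theorem 1. $\square$

## 3 Lower Bound Constructions

In this section we prove Theorem 2. By (1), it suffices to exhibit lattice polytopes with many lattice points, at most $k$ of which are not vertices.

Let $2\le k\le n+1$. Identify $\mathbb Z^n$ with $\Gamma=\{x\in\mathbb Z^{n+1}:\sum x_i=1\}$. Call a vector *sorted* if its nonzero entries, read from left to right, change sign exactly once. Let $S=S_1\cup S_2\cup S_3$, where

- $S_1$ consists of the points of $\Gamma\cap\{-1,0,1\}^{n+1}$ supported in $\{1,\dots,k\}$ that are sorted or have at most three nonzero entries;
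- $S_2=\{2e_1-e_j:2\le j\le k\}\cup\{2e_2-e_1\}$;
- $S_3$ consists of the points of $\Gamma$ with $(x_2,\dots,x_{n+1})\in\{0,1\}^n\cup\{0,-1\}^n$ and $x_j\ne0$ for some $j>k$.

The construction is designed to give equality in the proof of Theorem 1(a). The non-vertex points will be $e_1,\dots,e_k$. Each triple of them is the set of midpoints of three points of the form $e_i+e_j-e_l$, and every other residue class receives two points. The set $S_3$ comes from the classical extremal configuration $\{0,1\}^n\cup\{0,-1\}^n$ for $k=1$.

**Lemma 5.** $|S|=2^{n+1}+\binom k3$.

*Proof.* The supports occurring in $S_1$ are the $2^{k-1}$ subsets of $\{1,\dots,k\}$ of odd size. A support of size one carries one point, a support of size three carries three, and every larger support carries two. So $|S_1|=2^k-k+\binom k3$. Moreover $|S_2|=k$ and $|S_3|=2(2^n-2^{k-1})$. $\square$

**Lemma 6.** *Every point $p\in\Gamma\cap\operatorname{conv}S$ other than $e_1,\dots,e_k$ is a vertex of $\operatorname{conv}S$.*

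*Proof.* Suppose that $p$ is a convex combination, with positive weights, of a set $U\subseteq S$. We must show that $U=\{p\}$.

*Case 1: $U\subseteq S_1$.* Then $p\in\{-1,0,1\}^{n+1}$ has entries of both signs, and every $x\in U$ agrees with $p$ on the support of $p$. Any $x\in U\setminus\{p\}$ has at least five nonzero entries and is therefore sorted. Which sign comes first in $x$ is determined by $p$. So the vectors $x-p$ with $x\in U\setminus\{p\}$ have coordinate sum zero and are all sorted in the same order. The numbers $\sum_i i(x_i-p_i)$ are then nonzero and of one sign. Their weighted sum vanishes, so $U=\{p\}$.

*Case 2: $U\subseteq S_1\cup S_2$.* All points of $U$ satisfy $-1\le x_i\le2$ for every $i$, $x_j\le1$ for $j\ge3$, and $x_1+x_2\le2$.

If $p=2e_i-e_j\in S_2$, then every $x\in U$ has $x_i=2$ and $x_j=-1$, so $U=\{p\}$. If $p_j=1$ for some $j\ge3$, then $U\subseteq S_1$ and Case 1 applies. Otherwise $p_j\le0$ for all $j\ge3$, and $p_1+p_2\le2$ leaves two possibilities.

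The first is that $p$ is supported in $\{1,2\}$, and then $p\in S_2$. The second is that $p=p_1e_1+p_2e_2-e_j$ with $j\ge3$ and $p_1+p_2=2$. Then every $x\in U$ has $x_j=-1$, and hence $x_2\le1$. So either $p_2=1$, which forces $U\subseteq S_1$, or $p=2e_1-e_j\in S_2$.

*Case 3: $U$ meets $S_3$.* If $p_j\ne0$ for some $j>k$, then $x_j=p_j=\pm1$ for all $x\in U$. In the last $n$ coordinates, the points of $U$ are then vertices of a single unit cube, so $U=\{p\}$.

Otherwise $U$ contains points of $S_3$ of both the nonnegative and the nonpositive kind. Hence $-1<p_j<1$ for $3\le j\le k$, and $-1<p_2<2$. This means $p\in\{e_1,e_2\}$, which was excluded. $\square$

Lemmas 5 and 6, together with (1) and the triple count in the proof of Theorem 1(a), prove Theorem 2(a).

For part (b) we use a ball and a random lattice, as in the randomized integer hulls of Bárány and Matoušek [8].

*Proof of Theorem 2(b).* Let $\Lambda$ be a Haar-random lattice of determinant $1$, and let $\Gamma$ now be a uniformly random translate of it. Siegel's theorem [17] states that $\mathbb E\sum_{z\in\Lambda\setminus\{0\}}f(z)=\int f$ for measurable $f\geq0$. Averaging first over the translation gives
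$$\mathbb E\sum_{x\in\Gamma}f(x)=\int f,\qquad\mathbb E\sum_{x,y\in\Gamma,\ x\ne y}F(x,y)=\iint F\qquad(f,F\ge0).\tag{7}$$
In particular, for a bounded measurable set $T$, the number $|T\cap\Gamma|$ has mean and variance $\operatorname{vol}T$.

Define $\mu$ by $\mu+2\sqrt\mu=k$, so that $k/6\le\mu\le k$. Choose $r$ with $\kappa_nr^n=\mu$, and put $\delta=\frac12k^{-2/(n+1)}$. The shell $T=\{v:r^2<\|v\|^2\le(1+\delta)r^2\}$ has volume
$$\nu=\mu\big((1+\delta)^{n/2}-1\big)\ge\frac n{24}k^\alpha\ge41\sqrt k .$$

Call $v\in T\cap\Gamma$ *bad* if some $u\in\Gamma\setminus\{v\}$ satisfies $\|u\|>r$ and $u\cdot v\ge\|u\|^2$. These two inequalities imply
$$\|v-u\|^2\le\delta r^2\qquad\text{and}\qquad0\le(v-u)\cdot v\le\delta r^2 .$$
So they confine $u$ to a cylinder of volume at most
$$\kappa_{n-1}r^n\delta^{(n+1)/2}\le n2^{-n/2}\le\tfrac1{100},$$
where we used $\kappa_{n-1}\le n\kappa_n$. By (7), the expected number of bad points is at most $\nu/100$.

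Let $X=rB\cap\Gamma$. By the inequalities of Chebyshev and Markov, each of the following events has probability at least $3/4$:

- $k-4\sqrt k\le|X|\le k$;
- $|T\cap\Gamma|\ge\nu-2\sqrt\nu$;
- at most $\nu/25$ points are bad.

Fix $\Gamma$ for which all three occur. Let $V$ be the set of points of $T\cap\Gamma$ that are not bad, and let $P=\operatorname{conv}(X\cup V)$.

If $u\in P\cap\Gamma$ and $\|u\|>r$, then $u\cdot x<\|u\|^2$ for all $x\in(X\cup V)\setminus\{u\}$. Hence $u$ is a vertex of $P$. So all non-vertex lattice points of $P$ lie in $X$, and (1) yields
$$c(n,k)\ge|V|+|X|-k\ge\nu-2\sqrt\nu-\frac\nu{25}-4\sqrt k\ge\frac\nu2 .$$
The theorem follows from $\mu\geq k/6$ and $(1+\delta)^{n/2}\ge e^{n\delta/3}$. $\square$

We do not know whether the coefficient in Theorem 1(b) can be lowered to $O(n)$, nor the best exponential base in Theorem 1(c).

## 4 Consequences and Variations of Theorem 1

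By (1), the number $c(n,k)+k$ is nondecreasing in $k$. Since $c(n,1)=2^{n+1}-2$ by [1], we get $c(n,k)\ge2^{n+1}-1-k$ for $k\geq1$. With Theorem 1(a), this extends the leading term found in [10] for fixed $k$ to exponentially large $k$.

**Corollary 1.** *If $n\to\infty$ and $1\le k=o(2^{n/3})$, then $c(n,k)=(2+o(1))2^n$.*

It is shown in [5] that $c(n,k)$ does not change when finite families of arbitrary convex sets replace systems of inequalities. So Theorem 1 has the following Helly form.

**Corollary 2.** *Let $n\ge2$ and $k\ge1$, and let $\mathcal F$ be a finite family of convex sets in $\mathbb R^n$. Suppose that every subfamily with at most*
$$2^{n+1}+\min\Big\{\binom k3,\ n^C2^{2n/3}k^\alpha\Big\}$$
*members has more than $k$ common integer points. Then so does $\mathcal F$.*

*Proof.* Otherwise $\mathcal F$ has exactly $j\le k$ common integer points, and so does a subfamily with at most $c(n,j)$ members. By Theorem 1 and $c(n,0)=2^n$, the displayed number is at least $c(n,j)$. This is a contradiction. $\square$

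Finally, the exponential factor in Theorem 1(c) becomes subexponential long before $k$ reaches $n^{Cn}$. To show this we use the theorem of Reis and Rothvoss [15], which reads as follows. There is a number $b=O(\log^3(2n))$, $b\geq1$, with this property. Let $P\subset\mathbb R^d$ be a convex body with $1\le d\le n$, and let $\mu$ be the least number with $\mathbb Z^d+\mu P=\mathbb R^d$. Then there is an orthogonal projection $\Pi$ of some rank $j\ge1$ such that $\Pi\mathbb Z^d$ is a lattice and
$$\mu^j\operatorname{vol}_j(\Pi P)\le b^j\det(\Pi\mathbb Z^d).$$
We combine this with the recursion on fibres that is used for integer programming in [15].

**Theorem 4.** *For $n\ge2$ and $k\ge1$, we have $c(n,k)+k\le2\,(k^{1/n}+8b)^n$. Consequently, $c(n,k)=e^{o(n)}k^\alpha$ whenever $n\to\infty$ and $k^{1/n}/\log^3n\to\infty$.*

*Proof.* Fix $0<\eta\le\frac12$. We show by induction on $d\le n$ that a $d$-dimensional lattice polytope $P$ with $k'$ non-vertex lattice points has at most $(1+4\eta)^nk'+(2b/\eta)^d$ lattice points. This is clear for $d=0$. For $d\geq1$, identify the lattice in the affine hull of $P$ with $\mathbb Z^d$.

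If $\mu\le\eta$, apply (F) with $Z=\eta P$. It shows that $P$ has at most $(1+\eta)^d\operatorname{vol}P$ lattice points, and at least $(1-\eta)^d\operatorname{vol}P$ interior ones. The claim follows from $\frac{1+\eta}{1-\eta}\le1+4\eta$.

If $\mu>\eta$, apply (F) to $\Pi\mathbb Z^d$ with $Z=\mu\Pi P$. It shows that the lattice points of $P$ lie in at most $((1+1/\mu)b)^j\le(2b/\eta)^j$ fibres of $\Pi$. In each fibre their convex hull has dimension at most $d-j$, and its non-vertex lattice points are not vertices of $P$. Summing the induction hypothesis over the fibres proves the claim.

The choice $\eta=\min\{\frac12,\,2bk^{-1/n}\}$ and (1) give the first assertion. For the upper bound in the second, use Theorem 1(b) if $k\ge n^{Cn}$, and otherwise use the first assertion with $k\le n^{2C}k^\alpha$. The lower bound is Theorem 2(b). $\square$
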